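\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\title[The optimal Bernoulli exponent]{Regularity of weak solutions of the stationary Navier--Stokes equations at the optimal Bernoulli exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $n\ge5$, we prove that a $W^{1,2}$ weak solution of the stationary incompressible Navier--Stokes equations with bounded force is regular whenever the positive part of its Bernoulli function belongs to $L^q_{\loc}$, where $q=\max\{2,\frac{n-1}4\}$. We assume no energy inequality, no smallness, and no additional integrability of the velocity. The one-sided criterion underlying the existence theory requires an exponent larger than $\frac n2$. Our exponent is optimal for $n\ge9$, and the endpoint is included, although the corresponding endpoint statement for passive scalars is false. In all dimensions, the exponent $2$ suffices for periodic solutions and excludes compact singular sets. The proof combines a renormalized Bernoulli identity for weak solutions with a flux estimate, on selected spheres, in which the velocity is replaced by the square root of the positive Bernoulli function.
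\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

We study the interior regularity of weak solutions of
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \diver u=0
 \quad\text{in }\Omega\subset\R^n,
\end{equation}
where $\Omega$ is open, $n\ge5$, and $f\in L^\infty_{\loc}(\Omega;\R^n)$. A \emph{weak solution} is a pair $(u,p)\in W^{1,2}_{\loc}\times L^1_{\loc}$ satisfying \eqref{eq:NS} in distributions. It is \emph{regular} if $(u,p)\in W^{2,b}_{\loc}\times W^{1,b}_{\loc}$ for every finite $b$. By the Stokes estimates, this is equivalent to local boundedness of $u$, and it implies smoothness when $f$ is smooth. We denote by $\Sigma$ the complement in $\Omega$ of the largest open set on which the solution is regular, and we write
\[
 H=p+\tfrac12|u|^2,\qquad H_\pm=\max\{\pm H,0\}.
\]
The scaling $(u,p)\mapsto(\lambda u(\lambda x),\lambda^2p(\lambda x))$ preserves the norms of $u$ in $L^n$ and of the Bernoulli function $H$ in $L^{n/2}$. A weak solution is only known to have $H\in L^{n/(n-2)}_{\loc}$. This leads to the question of how much integrability is really needed for regularity.

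We begin with the existence theory. Regular solutions for large forces were constructed by Struwe \cite{Struwe95} and by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94,FR96} in dimensions five and six. Li and Yang \cite{LY} treated $\R^n$ for $n\le15$, and Wang and Yang \cite{WY} removed the dimension restriction in 2026. For homogeneous forces, the theorem of Bang, Gui, Liu, Wang, and Xie \cite{B} was extended to all $n\ge4$ by Ma \cite{Ma} and by Gui, Liu, Wang, and Xie \cite{GLWX}. The constructions in \cite{LY,WY,Ma} rest on a one-sided criterion that originates in the work of Frehse and R\r{u}\v{z}i\v{c}ka. In the form of \cite[Proposition~2.3]{LY}, it bounds a solution already known to be regular in terms of its energy norms and $\|H_+\|_{L^\theta}$, with $\theta>n/2$.

Less is known about a weak solution that is given in advance. Under the local energy inequality, partial regularity holds in dimensions five and six \cite{Struwe88,DS}; see \cite{CWWYY,LiYu} for recent refinements. Without that inequality, Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR98} proved regularity in bounded domains when $u\in L^b$ with $b\ge4$ and $b>n/2$. In the periodic case they require $b\ge4$ and $b>n/4$. These hypotheses control both $|u|^2$ and $p$. Our main result needs only an upper bound for $H$, with an exponent that is less than half of $n/2$ when $n\ge9$.

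\begin{theorem}\label{thm:main}
Let $n\ge5$, let $(u,p)$ be a weak solution of \eqref{eq:NS}, and set
\[
 q=\max\Bigl\{2,\frac{n-1}4\Bigr\}.
\]
If $H_+\in L^q_{\loc}(\Omega)$, then $(u,p)$ is regular in $\Omega$. In particular, every weak solution with $u\in L^{2q}_{\loc}(\Omega)$ is regular.
\end{theorem}

The exponent $\frac{n-1}4$ is needed only to exclude singularities that enter from outside.

\begin{theorem}\label{thm:compact}
Let $n\ge5$ and let $(u,p)$ be a weak solution with $H_+\in L^2_{\loc}(\Omega)$.
\begin{enumerate}
\item If $D\Subset\Omega$ is open and $\partial D\cap\Sigma=\emptyset$, then $D\cap\Sigma=\emptyset$. Consequently, $\mathcal H^1(\Sigma\cap B_r(x))\ge r$ whenever $x\in\Sigma$ and $B_r(x)\subset\Omega$.
\item If $\Omega=\R^n$ and $u,p,f$ are $\mathbb Z^n$-periodic, then $(u,p)$ is regular.
\end{enumerate}
\end{theorem}

For $n\ge9$, the exponent in Theorem~\ref{thm:main} cannot be lowered, and $L^q$ cannot be replaced by $L^{q,\infty}$. We check this in Section~\ref{sec:example} on an explicit homogeneous flow. The exponent has a simple interpretation. A jet of speed $U$ travels a unit distance against viscosity only if its radius is at least of order $U^{-1/2}$. Such a jet contributes at least $U^{2q-(n-1)/2}$ to $\int H_+^q$.

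Both theorems are conditional. We do not decide whether all weak solutions are regular in dimensions five to seven, and we do not treat no-slip boundaries. For $5\le n\le8$, we do not know whether the exponent $2$ is optimal.

For smooth unforced solutions, $H$ is a subsolution of $-\Delta+u\cdot\nabla$. The linear theory of this operator does not give Theorem~\ref{thm:main}, for three reasons. First, the subsolution property is not known for general weak solutions; compare the discussion of the renormalized head-pressure property in \cite{CWWYY}. Second, our hypothesis contains no Lebesgue bound for the drift. Third, local boundedness can fail for divergence-free drifts in $L^{(n-1)/2}$, as shown by Albritton and Dong \cite{AD}.

To address the first point, we construct a majorant $W\ge|u|$ with $\nabla W\in L^2$ whose square is a Muckenhoupt weight. Cutting off at large values of $W$ yields a renormalized identity for $H$ whenever $H_+\in L^2_{\loc}$. Weights built from the solution have been used for very weak solutions of other systems, for example in \cite{BDS}.

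For the other two points, we use the weighted pressure estimate of Frehse and R\r{u}\v{z}i\v{c}ka with a subcritical weight, as in \cite[Lemma 2.10]{LY} and \cite{Ma}. Our main observation is that it gives, on a large set $G$ of spheres, an inequality of the form
\[
 \int_G|u|H_+^\gamma\le C\delta\int|\nabla H_+^{\gamma/2}|^2+C_\delta\int H_+^{\gamma+1/2}.
\]
The drift therefore behaves as if $|u|\le CH_+^{1/2}$. For $\gamma=\frac{n-3}4$, the last exponent is $\frac{n-1}4$. A second version, without the last term and with $\delta$ bounded by a power of the energy, gives a superlinear iteration at the endpoint. Cutoffs adapted to good spheres are familiar from the linear theory \cite{AD,BS}. We also use the truncation method of Maz'ya \cite{Mazya}. The idea of controlling the force through the weighted pressure estimate comes from \cite{WY,Ma}.

Section~\ref{sec:identity} establishes the renormalized identity, and Section~\ref{sec:flux} contains the pressure and flux estimates. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} verifies optimality.

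\smallskip
\noindent\emph{Notation.} We write $\av{\phi}{x,t}$ for the mean of $\phi$ over $B_t(x)$, and $E^r$ for the open $r$-neighborhood of a set $E$. The Riesz potentials are $I_\sigma=(-\Delta)^{-\sigma/2}$, and
\[
 M\phi(x)=\sup_{t>0}\av{|\phi|}{x,t},\qquad
 M_4\phi(x)=\sup_{t>0}t^4\av{|\phi|}{x,t}.
\]
Repeated indices are summed.

\section{The Bernoulli identity for weak solutions}\label{sec:identity}

Set $\omega_{ij}=\partial_iu_j-\partial_ju_i$ and $|\omega|^2=\omega_{ij}\omega_{ij}$. Since $(u\cdot\nabla)u\in L^{n/(n-1)}_{\loc}$, the interior Stokes estimates \cite[Section IV.4]{Galdi} give $u\in W^{2,n/(n-1)}_{\loc}$ and $p,H\in W^{1,n/(n-1)}_{\loc}$. Thus
\begin{equation}\label{eq:rot}
 \Delta u_j=\partial_jH+u_i\omega_{ij}-f_j
\end{equation}
almost everywhere. In distributions,
\begin{equation}\label{eq:pressure}
 -\Delta p=\partial_i\partial_j(u_iu_j)-\diver f
 =\partial_iu_j\,\partial_ju_i-\diver f.
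\end{equation}

We use the following facts about Muckenhoupt weights \cite[Chapter 7]{Duo}. If $M\phi$ is finite almost everywhere and $0<\kappa<1$, then $(M\phi)^\kappa\in A_1$. One has $A_1\subset A_2$, and $A_2$ is closed under taking reciprocals. The maximal operator and the Riesz transforms are bounded on $L^2$ with any $A_2$ weight. In particular, mollifications converge in these spaces.

\begin{lemma}[A majorant for the velocity]\label{lem:majorant}
Let $(u,p)$ be a weak solution and let $B\Subset\Omega$ be a ball. There exists $W\in L^{2n/(n-2)}(\R^n)$ such that
\[
 \nabla W\in L^2(\R^n),\qquad W^2\in A_2,\qquad
 W\ge1+|u|\ \text{in }B,\qquad \frac{\nabla H}{W}\in L^2_{\loc}(B).
\]
\end{lemma}

\begin{proof}
Choose a compactly supported $v\in W^{1,2}(\R^n)$ equal to $1+|u|$ in $B$. Fix $b=\frac{2n}{n+2}<a<2$, and put
\[
 Z=\bigl(M(|\nabla v|^a)\bigr)^{1/a}\in L^2(\R^n),\qquad W=C_nI_1Z.
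\]
For a suitable $C_n$ we have $W\ge|v|$. The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities give $W\in L^{2n/(n-2)}$ and $\nabla W\in L^2$.

Let $Q$ be a ball of radius $R$. The values of $I_1(Z\one_{\R^n\setminus2Q})$ at different points of $Q$ are comparable, so they are bounded by $C\inf_QW$. Since $Z^b\in A_1$, the remaining part satisfies
\[
 \Bigl(\frac1{|Q|}\int_Q|I_1(Z\one_{2Q})|^2\Bigr)^{1/2}
 \le CR\Bigl(\frac1{|2Q|}\int_{2Q}Z^b\Bigr)^{1/b}
 \le CR\operatorname*{ess\,inf}_{2Q}Z\le C\inf_QW.
\]
Hence $W^2\in A_1\subset A_2$.

Finally, let $F_j=(f_j-u_i\omega_{ij})\one_B$. Then $F\in L^{n/(n-1)}(\R^n)$ and $F/W\in L^2(\R^n)$. By \eqref{eq:rot}, $\Delta H=\diver F$ in $B$. Therefore $\nabla H$ differs in $B$ from $\nabla\Delta^{-1}\diver F$ by a harmonic field. The latter singular integral belongs to $L^2(W^{-2}dx)$, which proves the last assertion.
\end{proof}

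\begin{proposition}[The renormalized identity]\label{prop:identity}
Let $(u,p)$ be a weak solution with $H_+\in L^2_{\loc}(\Omega)$. Let $\Phi\in C^1(\R)$ be convex, piecewise $C^2$, and zero near $-\infty$. Suppose that $\Phi''$ is bounded and compactly supported. For every nonnegative Lipschitz function $\zeta$ with compact support in $\Omega$,
\begin{equation}\label{eq:identity}
\begin{aligned}
 \int\Bigl(\Phi''(H)|\nabla H|^2+\tfrac12\Phi'(H)|\omega|^2\Bigr)\zeta
 &=\int\bigl(\Phi(H)u-\Phi'(H)\nabla H+\Phi'(H)f\bigr)\cdot\nabla\zeta\\
 &\quad+\int\bigl(\Phi'(H)u+\Phi''(H)\nabla H\bigr)\cdot f\,\zeta,
\end{aligned}
\end{equation}
and all the integrals are finite.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that $\zeta$ is supported in a ball $B\Subset\Omega$. Take $W$ from Lemma~\ref{lem:majorant}. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $L\ge1$, define
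\[
 \zeta_L=\chi(W/L)\zeta,\qquad \phi=\Phi'(H)\zeta_L.
\]
The function $\phi$ is bounded. Its gradient vanishes almost everywhere on $\{W\ge2L\}$, and $\nabla H$ is square integrable on $\{W<2L\}\cap\operatorname{supp}\zeta$. Thus $\nabla\phi\in L^2(W^2dx)$ and $\phi u\in W^{1,2}\cap L^\infty$.

The field $\Delta u$ is divergence free, and \eqref{eq:rot} shows that $\Delta u/W\in L^2_{\loc}(B)$. Mollifying $\phi$ and using $W^2\in A_2$, we obtain
\[
 \int(\partial_jH+u_i\omega_{ij}-f_j)\,\partial_j\phi=0.
\]
Since $\omega\in L^2_{\loc}\cap W^{1,1}_{\loc}$, we may integrate it by parts against $\phi u$. The relations $\partial_j\omega_{ij}=-\Delta u_i$ and $\omega_{ij}\partial_ju_i=-\frac12|\omega|^2$, together with \eqref{eq:rot}, give
\[
 \int u_i\omega_{ij}\partial_j\phi
 =\int\phi\bigl(u\cdot\Delta u+\tfrac12|\omega|^2\bigr)
 =\int\phi\bigl(u\cdot\nabla H-f\cdot u+\tfrac12|\omega|^2\bigr).
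\]
Moreover, $\Phi(H)\in W^{1,1}_{\loc}\cap L^2_{\loc}$ and $\zeta_Lu\in W^{1,2}\cap L^\infty$. Hence
\[
 \int\phi\,u\cdot\nabla H=\int\zeta_Lu\cdot\nabla\Phi(H)=-\int\Phi(H)u\cdot\nabla\zeta_L.
\]
These three identities prove \eqref{eq:identity} with $\zeta_L$ in place of $\zeta$.

The terms in which $\chi(W/L)$ is differentiated are bounded by
\[
 C\int_{\operatorname{supp}\zeta\cap\{L<W<2L\}}
 \Bigl(1+H_++\frac{|\nabla H|}{W}\Bigr)|\nabla W|.
\]
This tends to zero as $L\to\infty$, because both factors are square integrable. The other terms on the right converge by dominated convergence, and the left side converges monotonically.
\end{proof}

\section{Weighted pressure and flux estimates}\label{sec:flux}

Throughout this section, $n\ge9$ and $(u,p)$ is a weak solution with $H_+\in L^2_{\loc}(\Omega)$. The first estimate is the known weighted pressure inequality. We include a derivation, because the regularized kernel must have the correct sign when $u$ is unbounded.

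\begin{lemma}[The weighted pressure estimate]\label{lem:pressure}
Let $\sigma\in\{2,3\}$ and $\overline{B_2(y)}\subset\Omega$. Then
\begin{equation}\label{eq:weighted}
\begin{aligned}
 \int_{B_1(y)}\frac{H_-+(\sigma-2)|u|^2}{|x-y|^{n-\sigma}}\dd x
 &\le C_n\int_{B_2(y)}\frac{H_+}{|x-y|^{n-\sigma}}\dd x\\
 &\quad+C_n\int_{B_2(y)}(|u|^2+|p|)+C_n\|f\|_{L^\infty(B_2(y))}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $0<\tau\le1$, put
\[
 \varrho=(|x-y|^2+\tau^2)^{1/2},\qquad \beta=n-2-\sigma>0,\qquad
 \vartheta=n-(\beta+2)\frac{|x-y|^2}{\varrho^2}\in[\sigma,n].
\]
Differentiation gives $\Delta\varrho^{-\beta}=-\beta\vartheta\varrho^{\sigma-n}$ and
\begin{align*}
 u_iu_j\partial_{ij}\varrho^{-\beta}+p\Delta\varrho^{-\beta}
 &=\beta\varrho^{\sigma-n}\Bigl[(\beta+2)\frac{|u\cdot(x-y)|^2}{\varrho^2}
   +\Bigl(\frac\vartheta2-1\Bigr)|u|^2-\vartheta H\Bigr]\\
 &\ge\beta\varrho^{\sigma-n}\Bigl[\frac{\sigma-2}2|u|^2+\sigma H_--nH_+\Bigr].
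\end{align*}
Test \eqref{eq:pressure} with $\xi\varrho^{-\beta}$, where $\xi\in C_c^\infty(B_2(y))$, $0\le\xi\le1$, and $\xi=1$ on $B_1(y)$. The force term and the terms containing derivatives of $\xi$ are bounded by the second line of \eqref{eq:weighted}, uniformly in $\tau$. Monotone convergence as $\tau\to0$ completes the proof.
\end{proof}

The next lemma is an elementary trace inequality of Fefferman--Phong type.

\begin{lemma}\label{lem:trace}
Let $V\ge0$, and let $E$ be a measurable set such that $\av{V}{x,t}\le\Theta t^{-3/2}$ for all $x\in E$ and $0<t\le1$. For $0<r\le\frac12$ and $\phi\in W^{1,2}(E^r)$,
\begin{align}
 \int_EV|\phi-\av{\phi}{x,r}|^2\dd x&\le C_n\Theta r^{1/2}\int_{E^r}|\nabla\phi|^2,\label{eq:trace1}\\
 \int_EV|\av{\phi}{x,r}|^2\dd x&\le C_n\Theta r^{-3/2}\int_{E^r}\phi^2.\label{eq:trace2}
\end{align}
\end{lemma}

\begin{proof}
For every $y$ and $t\le\frac12$, the hypothesis gives $\int_{E\cap B_t(y)}V\le C\Theta t^{n-3/2}$. Jensen's inequality and Fubini's theorem yield \eqref{eq:trace2}. Poincar\'e's inequality gives $|\av{\phi}{x,t/2}-\av{\phi}{x,t}|^2\le Ct^2\av{|\nabla\phi|^2}{x,t}$, and so
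\[
 \int_EV|\av{\phi}{x,t/2}-\av{\phi}{x,t}|^2\dd x\le C\Theta t^{1/2}\int_{E^t}|\nabla\phi|^2.
\]
Summing the square roots over $t=2^{-j}r$, $j\ge0$, proves \eqref{eq:trace1}.
\end{proof}

Fix a bounded open set $D$ with $\overline{D^2}\subset\Omega$, and an exponent $\gamma\ge\frac32$ such that $H_+\in L^\gamma(D^2)$. In the rest of this section, constants may depend on $n$, $\gamma$, $D$, and the norms of $u$, $p$, $f$, $H_+$ on $D^2$. They do not depend on the parameters $N,k,d,\delta,\Lambda$ introduced below. Set
\[
 V=1+|u|,\qquad h=(1+H_+)\one_{D^2}.
\]
Since $I_3h\ge c>0$ on $D$, Lemma~\ref{lem:pressure} with $\sigma=3$ gives
\begin{equation}\label{eq:V}
 \av{V}{x,t}\le Ct^{-3/2}\bigl(I_3h(x)\bigr)^{1/2},\qquad x\in D,\quad0<t\le1.
\end{equation}
Following Hedberg \cite{Hedberg}, we split the potential at radius $R$ to get $I_3h\le C(R^3Mh+R^{-1}M_4h)$, and then optimize in $R$. Since $h$ also has bounded support, we have on $D$
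\begin{equation}\label{eq:hedberg}
 I_3h\le C(M_4h)^{3/4}(Mh)^{1/4},\qquad I_3h\le CMh.
\end{equation}

We next introduce truncated powers of $H$. Let $\gamma_0=1+\frac1n$. For $N\in[1,\infty]$ and $k\ge1$, define
\[
 \Psi(t)=\min\bigl\{t^{\gamma/2},\,N^{(\gamma-\gamma_0)/2}t^{\gamma_0/2}\bigr\},\qquad
 g_k=\bigl(\Psi(H_+)-\Psi(k)\bigr)_+.
\]
When $N=\infty$, this means $\Psi(t)=t^{\gamma/2}$. In all cases,
\begin{equation}\label{eq:Psi}
 \frac{\gamma_0}2\le\frac{t\Psi'(t)}{\Psi(t)}\le\frac\gamma2,\qquad
 \Psi(H)\le Cg_k\quad\text{on }\{H>2k\}.
\end{equation}
In particular, $\Psi$ and $\Psi^{-1}$ are doubling, uniformly in $N$.

\begin{lemma}[The Caccioppoli inequality]\label{lem:cacc}
For $N<\infty$, one has $g_k\in W^{1,2}_{\loc}(\Omega)$ and
\begin{equation}\label{eq:low}
 \int_{D\cap\{H\le2k\}}|\nabla g_1|^2\le Ck^\gamma.
\end{equation}
If $\eta$ is Lipschitz, vanishes outside $D$, and satisfies $0\le\eta\le1$, then
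\begin{equation}\label{eq:cacc}
 \int\eta^2|\nabla g_k|^2\le C\int_{\{H>k\}}V\Psi(H)^2
 \Bigl(|\nabla\eta|+|\nabla\eta|^2+\frac\eta H\Bigr).
\end{equation}
The last inequality also holds for $N=\infty$.
\end{lemma}

\begin{proof}
Let $N<\infty$. For $k<T\le\infty$, let $\Phi_T$ be the $C^1$ function that vanishes on $(-\infty,k]$ and has $\Phi_T''=(\Psi')^2\one_{(k,T)}$. By \eqref{eq:Psi}, for $t>k$,
\begin{equation}\label{eq:Phi}
 \Phi_T(t)+t\Phi_T'(t)+t^2\Phi_T''(t)\le C\Psi(t)^2,\qquad
 \Psi(t)^2\le C_Nt^{\gamma_0}.
\end{equation}
Also $VH_+^{\gamma_0}\in L^1_{\loc}$, since $V\in L^{2n/(n-2)}_{\loc}$ and $H_+\in L^2_{\loc}$.

Apply \eqref{eq:identity} with $T<\infty$ and smooth $\zeta$. Write $-\int\Phi_T'(H)\nabla H\cdot\nabla\zeta=\int\Phi_T(H)\Delta\zeta$, and use Young's inequality on the term $\Phi_T''(H)\nabla H\cdot f\zeta$. By \eqref{eq:Phi}, the integral $\int\Phi_T''(H)|\nabla H|^2\zeta$ is bounded independently of $T$. Hence $g_k\in W^{1,2}_{\loc}$.

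The case $N=1$ shows that $\int_{D\cap\{H>1\}}H^{\gamma_0-2}|\nabla H|^2\le C$. This implies \eqref{eq:low} for every $N$, because $\Psi'(t)^2\le Ck^\gamma t^{\gamma_0-2}$ on $(1,2k)$.

We have $\Phi_T'(H)|\nabla H|\le C\Psi(H_+)|\nabla g_k|$, so we may now let $T\to\infty$ in \eqref{eq:identity} for Lipschitz $\zeta$. Take $\zeta=\eta^2$ and discard the vorticity term. Young's inequality and \eqref{eq:Phi} give \eqref{eq:cacc}. The case $N=\infty$ follows by Fatou's lemma.
\end{proof}

For $0<d\le\frac14$, define on $D^1$ the local maximal function
\[
 w(x)=\sup_{0<t\le d}\av{g_k^s}{x,t}^{1/s},\qquad s=\frac2{\gamma_0}\in(1,2).
\]
Then $g_k\le w$ almost everywhere. The operator defining $w$ is sublinear, commutes with translations, and is bounded on $L^2$. As in Kinnunen \cite{Kinnunen}, applying it to difference quotients gives
\begin{equation}\label{eq:w}
 \int_{E^d}|\nabla w|^2\le C\int_{E^{3d}}|\nabla g_k|^2
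\end{equation}
whenever $E\subset D$ and $g_k\in W^{1,2}(E^{3d})$.

\begin{proposition}[The flux estimates]\label{prop:flux}
There exist $C_0\ge1$ and $c_0>0$ with the following property. Let $0<d\le\frac14$, $k\ge C_0d^{-n}$, and let $E\subset D$ be measurable with $g_k\in W^{1,2}(E^{3d})$. Write $e=\int_{E^{3d}}|\nabla g_k|^2$.
\begin{enumerate}
\item One has
\begin{equation}\label{eq:force}
 \int_{E\cap\{H>2k\}}\frac{V\Psi(H)^2}{H}\le Ck^{-1/2}e.
\end{equation}
\item Suppose that $G\subset E$ is measurable and $M_4h\le\Lambda$ on $G$, where $\Lambda\ge1$. For $0<\delta\le1$,
\begin{equation}\label{eq:flux1}
 \int_{G\cap\{H>2k\}}V\Psi(H)^2\le C\delta e+C\delta^{-3}\Lambda^{3/2}\int_{D^2}H_+^{\gamma+1/2}.
\end{equation}
\item In addition to the hypotheses of \textup{(2)}, suppose that $N=\infty$, $\gamma=\frac{n-3}4$, and
\begin{equation}\label{eq:mu}
 \sup_{x\in G,\ 0<t\le d}\frac1t\int_{B_t(x)}|\nabla w|^2\le\mu^2,\qquad
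 \mu=c_0\bigl(\delta^2\Lambda^{-3/4}\bigr)^{2\gamma}.
\end{equation}
Then
\begin{equation}\label{eq:flux2}
 \int_{G\cap\{H>2k\}}V\Psi(H)^2\le C\delta e.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Decomposition into levels of $w$.} Put $\lambda_l=2^l(\Psi(2k)-\Psi(k))$ for $l\ge-1$. For $l\ge0$, set
\[
 K_l=\Psi^{-1}(\lambda_l),\qquad
 A_l=\{x\in D:\lambda_l<w(x)\le\lambda_{l+1}\},\qquad
 \phi_l=\min\Bigl\{1,\frac{(w-\lambda_{l-1})_+}{\lambda_{l-1}}\Bigr\}.
\]
Then $K_l\ge ck$ and $\phi_l=1$ on $A_l$. The sets $A_l$ cover $D\cap\{H>2k\}$ up to a null set. By \eqref{eq:Psi},
\begin{equation}\label{eq:onA}
 \Psi(H)\le C\lambda_l,\qquad H\le CK_l\qquad\text{a.e. on }A_l\cap\{H>2k\}.
\end{equation}
The gradients of the $\phi_l$ are carried by disjoint sets. Hence \eqref{eq:w} gives
\begin{equation}\label{eq:orth}
 \sum_{l\ge0}\lambda_l^2\int_{E^d}|\nabla\phi_l|^2\le Ce.
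\end{equation}
Since $g_k^2\le H_+^\gamma$, we have $\av{w}{x,d}\le Cd^{-n/2}$ on $D$. On the other hand, $\lambda_0\ge ck^{1/2}$. If $C_0$ is large, it follows that
\begin{equation}\label{eq:topscale}
 \av{w}{x,d}\le\tfrac14\lambda_{l-1}\qquad\text{for all }x\in D,\ l\ge0.
\end{equation}

We claim that
\begin{equation}\label{eq:Mh}
 Mh\le CK_l\qquad\text{on }A_l.
\end{equation}
Let $K=\max\{K_l,2k\}\le CK_l$. The function $\Psi(t)^s/t$ is nondecreasing, so
\[
 H_+\le K+K\Bigl(\frac{\Psi(H_+)}{\Psi(K)}\Bigr)^s\one_{\{H>K\}}
 \le K+CK\Bigl(\frac{g_k}{\lambda_l}\Bigr)^s.
\]
Averaging over $B_t(x)$, with $x\in A_l$ and $t\le d$, gives $\av{h}{x,t}\le CK_l$. For $t>d$, we have $\av{h}{x,t}\le Cd^{-n}\le CK_l$. This proves \eqref{eq:Mh}.

\emph{Step 2. Proof of \eqref{eq:force}.} By \eqref{eq:V}, \eqref{eq:hedberg}, and \eqref{eq:Mh}, Lemma~\ref{lem:trace} applies on $E\cap A_l$ with $\Theta=CK_l^{1/2}$. On this set, $\phi_l-\av{\phi_l}{x,d}\ge\frac34$ by \eqref{eq:topscale}. Thus \eqref{eq:trace1} gives
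\[
 \int_{E\cap A_l}V\le CK_l^{1/2}\int_{E^d}|\nabla\phi_l|^2.
\]
Since $\Psi(t)^2/t$ is nondecreasing, \eqref{eq:onA} yields $\Psi(H)^2/H\le C\lambda_l^2/K_l$ on $A_l\cap\{H>2k\}$. Summation and \eqref{eq:orth} prove \eqref{eq:force}.

\emph{Step 3. Proof of \eqref{eq:flux1}.} On $G\cap A_l$, the first inequality in \eqref{eq:hedberg} allows us to apply Lemma~\ref{lem:trace} with $\Theta_l=C\Lambda^{3/8}K_l^{1/8}$. Choose
\[
 r_l=\delta^2\Lambda^{-3/4}K_l^{-1/4}.
\]
Then $r_l\le d$ if $C_0$ is large, and
\[
 \Theta_lr_l^{1/2}=C\delta,\qquad
 \Theta_lr_l^{-3/2}=C\delta^{-3}\Lambda^{3/2}K_l^{1/2}.
\]
Using both \eqref{eq:trace1} and \eqref{eq:trace2}, we find
\[
 \int_{G\cap A_l}V\le C\delta\int_{E^d}|\nabla\phi_l|^2
 +C\delta^{-3}\Lambda^{3/2}K_l^{1/2}\,\bigl|D^1\cap\{w>\lambda_{l-1}\}\bigr|.
\]
Multiply by $\lambda_l^2$ and sum. The first terms contribute $C\delta e$. For the others, the weak type estimate for $M$ gives
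\begin{align*}
 \sum_l\lambda_l^2K_l^{1/2}\bigl|D^1\cap\{w>\lambda_{l-1}\}\bigr|
 &\le C\sum_l\lambda_l^{2-s}K_l^{1/2}\int_{D^2\cap\{g_k>\lambda_l/4\}}g_k^s\\
 &\le C\int_{D^2}g_k^2\,\bigl(\Psi^{-1}(4g_k)\bigr)^{1/2}
 \le C\int_{D^2}H_+^{\gamma+1/2}.
\end{align*}
Here we used $s<2$ and the monotonicity of $K_l$. In view of \eqref{eq:onA}, this proves \eqref{eq:flux1}.

\emph{Step 4. Proof of \eqref{eq:flux2}.} Let $x\in G$. Poincar\'e's inequality and \eqref{eq:mu} give
\[
 |\av{w}{x,t'}-\av{w}{x,t}|\le C\mu t^{-(n-3)/2}=C\mu t^{-2\gamma},
 \qquad \tfrac t2\le t'\le t\le d.
\]
Sum over the scales between $r_l$ and $d$. Since $K_l^{\gamma/2}=\lambda_l$, we have $\mu r_l^{-2\gamma}=c_0\lambda_l$. Therefore, by \eqref{eq:topscale},
\[
 \av{\phi_l}{x,r_l}\le\frac{\av{w}{x,r_l}}{\lambda_{l-1}}\le\frac14+Cc_0\le\frac12
\]
if $c_0$ is small. Now \eqref{eq:trace1} alone yields $\int_{G\cap A_l}V\le C\delta\int_{E^d}|\nabla\phi_l|^2$. The conclusion follows from \eqref{eq:onA} and \eqref{eq:orth}.
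\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We first improve the integrability of $H_+$. The following consequence of the Vitali covering lemma is used to select spheres. If $\nu$ is a finite measure on $\R^n$ and $\kappa>0$, then
\begin{equation}\label{eq:vitali}
 \bigl|\{\,|x|:\nu(B_t(x))>\kappa t\text{ for some }t>0\}\bigr|\le\frac{10\,\nu(\R^n)}\kappa.
\end{equation}
Indeed, the points in question form an open set covered by balls $B_{5t_i}(x_i)$ with $\sum t_i\le\nu(\R^n)/\kappa$.

\begin{proposition}[The endpoint Bernoulli estimate]\label{prop:higher}
Let $n\ge9$ and $q=\frac{n-1}4$. If a weak solution satisfies $H_+\in L^q_{\loc}(\Omega)$, then $H_+\in L^n_{\loc}(\Omega)$.
\end{proposition}

\begin{proof}
After translation and scaling, assume $\overline{B_5}\subset\Omega$. It suffices to prove $H_+\in L^n(B_1)$. We apply Section~\ref{sec:flux} with $D=B_3$ and $\gamma=\frac{n-3}4$, so that $\gamma+\frac12=q$. Constants may now also depend on $\|h\|_{L^q}$. Write
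\[
 \mathcal E(k,\rho)=\int_{B_\rho}|\nabla g_k|^2.
\]

\emph{Step 1. Choice of the cutoff.} Let $1\le\rho<\rho+4d\le3$ and $d\le\frac14$. Suppose $M_4h(x)>\Lambda$. Since $n-4q=1$, Jensen's inequality gives $\int_{B_t(x)}h^q>c\Lambda^qt$ for some $t>0$. Choose $\Lambda=C_1d^{-1/q}$ with $C_1\ge1$ large. By \eqref{eq:vitali}, the radii $|x|$ of such points form a set of measure at most $d/4$.

Let $S\subset(\rho,\rho+d)$ be any measurable set with $|S|\ge d/2$ that avoids these radii. Put
\[
 G=\{x:|x|\in S\},\qquad \eta(x)=\frac{|S\cap(|x|,\infty)|}{|S|}.
\]
Then $M_4h\le\Lambda$ on $G$. Also $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{\rho+d}$, and $|\nabla\eta|\le2d^{-1}\one_G$ almost everywhere. Apply \eqref{eq:cacc} at level $2k$ and \eqref{eq:force} with $E=B_{\rho+d}$. If $k\ge C_0d^{-n}$ and $\mathcal E(k,\rho+4d)$ is finite, we obtain
\begin{equation}\label{eq:basic}
 \mathcal E(2k,\rho)\le Cd^{-2}\int_{G\cap\{H>2k\}}V\Psi(H)^2+Ck^{-1/2}\mathcal E(k,\rho+4d).
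\end{equation}

\emph{Step 2. Finiteness of the critical energy.} Let $N<\infty$ and $X(\rho)=\mathcal E(1,\rho)$, which is bounded on $[2,3]$. Combining \eqref{eq:low}, \eqref{eq:basic}, and \eqref{eq:flux1} gives
\[
 X(\rho)\le C\bigl(\delta d^{-2}+k^{-1/2}\bigr)X(\rho+4d)
 +Cd^{-2}\delta^{-3}\Lambda^{3/2}+Ck^\gamma.
\]
Take $\delta=\varepsilon d^2$ and $k=C_0\varepsilon^{-2}d^{-n}$, with $\varepsilon$ small and fixed. For some $a=a(n)>0$, we get
\[
 X(\rho)\le\tfrac12X(\rho')+C(\rho'-\rho)^{-a},\qquad 2\le\rho<\rho'\le3.
\]
Iteration along radii with geometrically decreasing increments \cite[Chapter V, Lemma 3.1]{Gia} gives $X(2)\le C$, independently of $N$. Letting $N\to\infty$, we conclude that $(H_+^{\gamma/2}-1)_+\in W^{1,2}(B_2)$.

\emph{Step 3. The superlinear iteration.} From now on $N=\infty$. For $j\ge0$, set
\[
 k_j=2^jk_0,\qquad d_j=\frac1{8(j+1)^2},\qquad
 \rho_0=2,\qquad\rho_{j+1}=\rho_j-4d_j,\qquad e_j=\mathcal E(k_j,\rho_j).
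\]
All the $\rho_j$ exceed $1$. We show that, for a small $\varepsilon>0$ and a sufficiently large $k_0$,
\begin{equation}\label{eq:decay}
 e_j\le\varepsilon2^{-nj}\qquad\text{for all }j\ge0.
\end{equation}
For large $k_0$, the case $j=0$ follows from Step~2, and $k_j\ge C_0d_j^{-n}$ for every $j$.

Assume \eqref{eq:decay} at index $j$. Use Step~1 with $k=k_j$, $d=d_j$, and $\rho=\rho_{j+1}$. By \eqref{eq:w}, the measure $\nu=|\nabla w|^2\one_{E^d}\,dx$ has mass at most $Ce_j$. Set
\[
 \mu^2=C_2d_j^{-1}\varepsilon2^{-nj},
\]
with $C_2$ large and fixed. By \eqref{eq:vitali}, discarding a further set of radii of measure at most $d_j/4$ ensures the inequality in \eqref{eq:mu}. Let $S$ consist of the remaining radii in $(\rho,\rho+d)$, and define $\delta$ by the equality in \eqref{eq:mu}. Then
\[
 \delta=\Lambda^{3/8}(\mu/c_0)^{1/(4\gamma)}
 \le Cd_j^{-1}\bigl(\varepsilon2^{-nj}\bigr)^{1/(8\gamma)}.
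\]
Since $d_j^{-1}$ grows polynomially, $\delta d_j^{-2}\le C\varepsilon^{1/(8\gamma)}$ uniformly in $j$. In particular, $\delta\le1$ for small $\varepsilon$. Estimates \eqref{eq:basic} and \eqref{eq:flux2} now give
\[
 e_{j+1}\le C\bigl(\varepsilon^{1/(8\gamma)}+k_0^{-1/2}\bigr)e_j\le2^{-n}e_j,
\]
if we first fix $\varepsilon$ small and then $k_0$ large. This proves \eqref{eq:decay}.

For large $k_0$, each $g_{k_j}$ vanishes on at least half of $B_1$. Poincar\'e's inequality therefore gives
\[
 |B_1\cap\{H>2k_j\}|\le Ck_j^{-\gamma}e_j\le Ck_j^{-\gamma}2^{-nj}.
\]
Multiplying by $k_j^n$ and summing over $j$ proves $H_+\in L^n(B_1)$.
\end{proof}

The last step follows the weighted energy method of \cite{FR94,LY}. We give a proof because the local energy inequality is not among our hypotheses.

\begin{proposition}\label{prop:regular}
Let $n\ge9$. A weak solution with $H_+\in L^n_{\loc}(\Omega)$ is regular.
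\end{proposition}

\begin{proof}
For $j\in\{1,2\}$ and $U\ge0$, we shall use
\begin{equation}\label{eq:schur}
 \int U|I_j\phi|^2\le\|I_{2j}U\|_{L^\infty(\R^n)}\int\phi^2.
\end{equation}
To see this, let $T=U^{1/2}I_j$ and apply Schur's test to $TT^*=U^{1/2}I_{2j}U^{1/2}$ with the function $U^{1/2}$.

After translation and scaling, assume $\overline{B_8}\subset\Omega$. It suffices to show that $u$ is bounded near the origin. In this proof, $C$ depends only on $n$ unless stated otherwise. Put
\[
 \mathcal A=\int_{B_8}(|u|^2+|p|)+\|H_+\|_{L^n(B_8)}+\|f\|_{L^\infty(B_8)}.
\]

\emph{Step 1. The local energy inequality.} Lemma~\ref{lem:pressure} with $\sigma=2$ and H\"older's inequality give
\begin{equation}\label{eq:Kato}
 \sup_{y\in\R^n}\int_{B_3}\frac{|H|}{|x-y|^{n-2}}\dd x\le C\mathcal A.
\end{equation}
By \eqref{eq:schur} with $j=1$, every compactly supported $\phi\in W^{1,2}(\R^n)$ satisfies
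\begin{equation}\label{eq:form}
 \int_{B_3}|H|\phi^2\le C\mathcal A\int|\nabla\phi|^2.
\end{equation}
In particular, $|H||u|\in L^1(B_3)$.

Apply \eqref{eq:identity} with $0\le\zeta\in C_c^\infty(B_3)$ and $\Phi'(t)=\min\{1,(t+L)_+\}$. Since $\diver u=0$, we may replace $\Phi$ by $\Phi-L+\frac12$. This function is bounded by $|t|+1$ and converges to $t$ as $L\to\infty$. Discard the nonnegative term containing $\Phi''|\nabla H|^2$. The term containing $\Phi''\nabla H\cdot f$ tends to zero, since $\nabla H\in L^1_{\loc}$. We obtain
\[
 \frac12\int|\omega|^2\zeta+\int\nabla H\cdot\nabla\zeta\le\int(Hu+f)\cdot\nabla\zeta+\int f\cdot u\,\zeta.
\]
Together with \eqref{eq:pressure} and $\frac12|\omega|^2=|\nabla u|^2-\partial_iu_j\partial_ju_i$, this gives
\begin{equation}\label{eq:LEI}
 \int|\nabla u|^2\zeta\le\int\Bigl(\tfrac12|u|^2\Delta\zeta+Hu\cdot\nabla\zeta+f\cdot u\,\zeta\Bigr).
\end{equation}

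\emph{Step 2. A weighted energy bound.} Let $y\in\overline{B_1}$ and $\varrho=(|x-y|^2+\tau^2)^{1/2}$, with $0<\tau\le1$. Choose $\xi\in C_c^\infty(B_3)$ with $0\le\xi\le1$ and $\xi=1$ on $B_2$, and put
\[
 J=\int\xi^2\bigl(|\nabla u|^2\varrho^{4-n}+|u|^2\varrho^{2-n}\bigr).
\]
We have $-\Delta\varrho^{4-n}\ge2(n-4)\varrho^{2-n}$. Hence \eqref{eq:LEI} with $\zeta=\xi^2\varrho^{4-n}$ gives
\[
 J\le C\mathcal A+C\mathcal AJ^{1/2}+C\int\xi|H||u|\varrho^{3-n}.
\]
By \eqref{eq:Kato} and \eqref{eq:form}, the last integral is at most
\[
 \Bigl(\int_{B_3}|H|\varrho^{2-n}\Bigr)^{1/2}
 \Bigl(\int|H|\,|\xi\varrho^{(4-n)/2}u|^2\Bigr)^{1/2}
 \le C\mathcal A(J+\mathcal A)^{1/2}.
\]
Absorbing $J$ and letting $\tau\to0$, we obtain
\begin{equation}\label{eq:wenergy}
 \sup_{y\in\overline{B_1}}\int_{B_2}\Bigl(\frac{|\nabla u|^2}{|x-y|^{n-4}}+\frac{|u|^2}{|x-y|^{n-2}}\Bigr)\dd x
 \le C(\mathcal A+\mathcal A^2).
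\end{equation}

For the rescaled solution $Ru(Rx)$, the quantity $\mathcal A$ is at most
\[
 C\int_{B_{8R}}\frac{|u|^2+|H|}{|x|^{n-2}}\dd x
 +R\|H_+\|_{L^n(B_8)}+R^3\|f\|_{L^\infty(B_8)}.
\]
This tends to zero as $R\to0$, by \eqref{eq:Kato} and \eqref{eq:wenergy} at $y=0$. Given $\varepsilon>0$, we may therefore rescale so that $\|f\|_{L^\infty(B_1)}\le1$ and
\[
 \bigl\|I_4\bigl(|\nabla u|^2\one_{B_1}\bigr)\bigr\|_{L^\infty(\R^n)}\le\varepsilon^2.
\]
Indeed, \eqref{eq:wenergy} controls this potential on $\overline{B_1}$, and nearest-point projection controls it elsewhere.

\emph{Step 3. Boundedness.} Let $\mathcal G$ be the Stokes fundamental tensor, so that $|\mathcal G(x)|\le C|x|^{2-n}$ and $|\nabla\mathcal G(x)|\le C|x|^{1-n}$. For $y\in B_{1/2}$ and $0<r\le\frac12$, put
\[
 m(r)=\av{|u|^2}{y,r}^{1/2},\qquad
 v=\mathcal G*\bigl(\one_{B_r(y)}(f-(u\cdot\nabla)u)\bigr).
\]
By duality and \eqref{eq:schur} with $j=2$,
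\[
 \bigl\|I_2\bigl(\one_{B_r(y)}|u||\nabla u|\bigr)\bigr\|_{L^2(\R^n)}\le\varepsilon\|u\|_{L^2(B_r(y))}.
\]
The force contributes at most $Cr^2$ to $|v|$. The difference $u-v$ solves the homogeneous Stokes system in $B_r(y)$, so its supremum on $B_{r/2}(y)$ is bounded by $C\av{|u-v|^2}{y,r}^{1/2}$. Consequently, for $0<\theta\le\frac12$,
\[
 m(\theta r)\le C\bigl(1+\theta^{-n/2}\varepsilon\bigr)m(r)+Cr^2.
\]
Fix $\theta$ with $3C\le\theta^{-1/4}$ and take $\varepsilon=\theta^{n/2}$. Iteration gives $m(r)\le C_ur^{-1/4}$, uniformly in $y\in B_{1/2}$.

It follows that $I_1(|u|^2\one_{B_{1/2}})$ is bounded in $B_{1/2}$. In this ball, $u$ differs from
\[
 \mathcal G*(\one_{B_{1/2}}f)-\partial_j\mathcal G*(\one_{B_{1/2}}u_ju)
\]
by a solution of the homogeneous Stokes system. Hence $u$ is bounded in $B_{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge9$, combine Propositions~\ref{prop:higher} and~\ref{prop:regular}. For $5\le n\le8$, the fields $(u(x),0)$, $p(x)$, and $(f(x),0)$ define a weak solution in $\Omega\times\R^{9-n}$ with the same Bernoulli function. The case $n=9$, in which $q=2$, shows that $u$ is locally bounded.

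Finally, if $u\in L^{2q}_{\loc}$, then \eqref{eq:pressure} and the Calder\'on--Zygmund inequality give $p\in L^q_{\loc}$. Thus $H\in L^q_{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Theorem~\ref{thm:main}, we may assume $n\ge10$.

\emph{(i) Compact singular sets.} After a dilation, $\overline{D^2}\subset\Omega$ and $H$ is bounded within distance $2$ of $\partial D$. Suppose that $H_+\in L^\gamma(D^2)$ for some $\gamma\ge2$. Take $N<\infty$, $d=\frac14$, and
\[
 \eta(x)=\min\{1,\operatorname{dist}(x,\R^n\setminus D)\}.
\]
For large $k$, the function $g_k$ vanishes within distance $2$ of $\partial D$. The terms containing $\nabla\eta$ therefore disappear from \eqref{eq:cacc}. Together with \eqref{eq:low} and \eqref{eq:force} for $E=D$, this gives
\begin{equation}\label{eq:global}
 \int_D|\nabla g_k|^2\le\int_D|\nabla g_{2k}|^2+Ck^\gamma
 \le Ck^{-1/2}\int_D|\nabla g_k|^2+Ck^\gamma.
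\end{equation}
Fix $k$ large, absorb the integral on the right, and let $N\to\infty$. Sobolev's inequality yields $H_+\in L^{\gamma n/(n-2)}(D^2)$. Starting from $\gamma=2$, we reach $H_+\in L^n(D)$ after finitely many steps. Proposition~\ref{prop:regular} then gives $D\cap\Sigma=\emptyset$.

If $x\in\Sigma$ and $B_r(x)\subset\Omega$, it follows that $\Sigma$ meets $\partial B_t(x)$ for every $0<t<r$. The distance from $x$ is $1$-Lipschitz, so $\mathcal H^1(\Sigma\cap B_r(x))\ge r$.

\emph{(ii) Periodic solutions.} In \eqref{eq:identity}, choose $\zeta$ whose integer translates sum to one. All terms containing $\nabla\zeta$ then vanish by periodicity. Hence \eqref{eq:cacc} holds on the unit cube $D$ with $\eta\equiv1$. Since $D^{3d}$ is covered by $3^n$ translates of $\overline D$, we obtain \eqref{eq:global} again. The argument of (i) applies.
\end{proof}

\section{Optimality of the exponent}\label{sec:example}

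We use the classical stagnation-point ansatz, in which one velocity component is linear in its own coordinate.

\begin{proposition}\label{prop:example}
Let $n=m+1\ge9$, and write $x=(y,z)\in\R^m\times\R$ and $r=|y|$. Set $\alpha=\frac{2(m-4)}m$ and $\beta=-(m-2)\alpha$. Then
\[
 u=\Bigl(\frac{\alpha y}{r^2},\frac{\beta z}{r^2}\Bigr),\qquad
 p=\frac{2(m-2)\alpha-\alpha^2}{2r^2}
\]
is a weak solution of \eqref{eq:NS} in $\R^n$ with $f=0$. It is singular on the line $\{y=0\}$ and satisfies
\[
 H\in L^{\frac{n-1}4,\infty}_{\loc}(\R^n),\qquad u\in L^{\frac{n-1}2,\infty}_{\loc}(\R^n).
\]
\end{proposition}

\begin{proof}
For $r>0$, one has $\diver u=((m-2)\alpha+\beta)r^{-2}=0$. The first $m$ components form the gradient $v=\nabla_y(\alpha\log r)$, which is independent of $z$. Therefore
\[
 -\Delta v+(u\cdot\nabla)v=\nabla_y\Bigl(-\frac{(m-2)\alpha}{r^2}+\frac{\alpha^2}{2r^2}\Bigr)=-\nabla_yp.
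\]
For the last component, $\partial_zp=0$ and
\[
 (-\Delta+u\cdot\nabla)\frac{\beta z}{r^2}
 =\frac{\beta z}{r^4}\bigl(2(m-4)-2\alpha+\beta\bigr)=0.
\]
On bounded sets,
\[
 |u|+|p|\le Cr^{-2},\qquad|\nabla u|\le Cr^{-3},\qquad|H|\le Cr^{-4}.
\]
Since $m>6$, we have $u\in W^{1,2}_{\loc}(\R^n)$. Cutting off a test function at distance $\varepsilon$ from the line produces errors of order $\varepsilon^{m-5}$. Thus the equations hold across the line. The weak Lebesgue bounds follow from the same pointwise estimates, and $u$ is unbounded near every point of the line.
\end{proof}

For $n\ge9$, this solution satisfies both hypotheses of Theorem~\ref{thm:main} with any exponent smaller than $q$ in place of $q$. For $n\ge10$, it also has $H_+\in L^2_{\loc}$, so the one-dimensional lower bound in Theorem~\ref{thm:compact} has the correct order.

\end{document}
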